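\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\bM}{\overline{M}}
\newcommand{\bg}{\overline{g}}
\newcommand{\bR}{\overline{R}}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\begin{center}
\begin{large}
\textbf{A Short Proof of Khuri's Penrose-Like Inequality}
\end{large}
\bigskip
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Khuri's Penrose-like inequality, in its
corrected form, for general initial data sets with the dominant
energy condition, and improve its coefficient $\sigma/(1+\sigma)$ to
$\sigma$. The proof applies Witten's identity directly on the
complete Jang surface. The cylindrical ends are neither cut off nor
closed up, and no positive energy theorem is assumed.
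\end{abstract}

\bigskip

\begin{center}
\textbf{1.  Introduction}
\end{center}\setcounter{section}{1}\setcounter{equation}{0}

Penrose [17] argued from cosmic censorship that the mass of an
isolated system should be at least $\sqrt{\mathrm{Area}/16\pi}$,
where the area is that of its black holes. The question is usually
posed for an initial data set $(M,g,k)$, that is, a connected
Riemannian 3-manifold with a symmetric 2-tensor $k$. The energy and
momentum densities are defined by
\begin{equation*}
16\pi\mu=R+(\mathrm{Tr}_{g}k)^{2}-|k|^{2},\qquad
8\pi J=\mathrm{div}_{g}\left(k-(\mathrm{Tr}_{g}k)g\right),
\end{equation*}
and the dominant energy condition reads $\mu\geq|J|$. We call the
data asymptotically flat if $M$ is the union of a compact set and
one end, diffeomorphic to the exterior of a ball in
$\mathbb{R}^{3}$, on which
\begin{equation*}
|\partial^{l}(g_{ij}-\delta_{ij})|=O(|x|^{-l-1}),\qquad
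|\partial^{l}k_{ij}|=O(|x|^{-l-2}),\qquad l=0,1,2,
\end{equation*}
and which has finite ADM energy
\begin{equation*}
\E(g)=\lim_{r\rightarrow\infty}\frac{1}{16\pi}\int_{|x|=r}
(\partial_{i}g_{ij}-\partial_{j}g_{ii})\nu^{j}.
\end{equation*}
A closed surface $\Sigma$ is a future or past apparent horizon if
$H_{\Sigma}+\mathrm{Tr}_{\Sigma}k=0$ or
$H_{\Sigma}-\mathrm{Tr}_{\Sigma}k=0$ respectively, the normal being
directed towards infinity. The boundary $\partial M\neq\emptyset$ is
an outermost apparent horizon if each of its components is of one of
these two types and $M$ contains no other apparent horizon.

For $k=0$, Penrose's inequality is a theorem of Huisken and Ilmanen
[11] and of Bray [4]. In the same setting Herzlich [10] found a
spinorial inequality in which the sharp constant is replaced by a
scale invariant quantity depending on the metric. Khuri [12], [13]
carried this over to arbitrary $k$. His constant is defined on a
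Jang surface $(\bM,\bg)$, the graph of a solution of Jang's equation
which blows up at $\partial M$ (see Section 2), by means of the
Schoen--Yau conformal factor:
\begin{equation}\label{bvp}
\overline{\Delta}u-\frac{1}{8}\bR u=0\ \text{ on }\bM,\qquad
u(x)\rightarrow\begin{cases}
0 & \text{as $x\rightarrow\partial M$},\\
1 & \text{as $|x|\rightarrow\infty$}.
\end{cases}
\end{equation}
Bars refer to $\bg$, and $\|\cdot\|$ will denote the norm of
$L^{2}(\bM)$.\medskip

\textbf{Theorem 1.1 [12], [13].}  \textit{Suppose that $(M,g,k)$ is
asymptotically flat, that $\mu\geq|J|$, and that $\partial M$ is an
outermost apparent horizon with components
$\partial_{1}M,\ldots,\partial_{n}M$. Let $(\bM,\bg)$ be a Jang
surface blowing up at $\partial M$. Then}
\begin{equation*}
\E(g)>\frac{\sigma}{2(1+\sigma)}\sum_{i=1}^{n}
\sqrt{\frac{|\partial_{i}M|}{\pi}},\qquad\textit{where}\quad
\sigma=\left(\sum_{i=1}^{n}\sqrt{4\pi|\partial_{i}M|}\right)^{-1}
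\|\bn u\|^{2}>0.
\end{equation*}

This is the corrected statement, namely Theorem 1.1 of [13] with
vanishing electric field. In the original version [12, Theorem 1.2],
$\|\bn u\|^{2}$ was replaced by the infimum of $\|\bn v\|^{2}$ over
all $v$ having the limits in \eqref{bvp}. Metzger pointed out that
this infimum is zero (see the erratum to [12]). The original version
is thus contained in Theorem 1.1. We will prove the following
stronger inequality.\medskip

\textbf{Theorem 1.2.}  \textit{Under the hypotheses of Theorem 1.1,
problem \eqref{bvp} has exactly one solution $u$, and}
\begin{equation}\label{main}
\E(g)\geq\frac{1}{4\pi}\|\bn u\|^{2}
=\frac{\sigma}{2}\sum_{i=1}^{n}\sqrt{\frac{|\partial_{i}M|}{\pi}}.
\end{equation}

Since $u$ is not constant, $\sigma>\sigma/(1+\sigma)>0$. Theorem 1.1
follows, including the impossibility of equality.\medskip

\textbf{Remark 1.3.}  \textit{Future and past components may occur
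together. The equality in \eqref{main} is only the definition of
$\sigma$, so the sums in \eqref{main} and in $\sigma$ may both be
restricted to any nonempty set of components. This covers Remark 1.3
of [12].}\medskip

The simplification starts from the observation that the areas cancel
in \eqref{main}. There is therefore no need to extract an area term
from the cylindrical ends of $\bM$, which is the main labor of [12]
and [13]. In [13] the ends are divided into two classes. Those of
the first class are truncated and given a nonlinear boundary
condition, so that Herzlich's positive energy theorem with boundary
applies. Those of the second are closed up conformally, using
exponential asymptotics obtained after a perturbation of the data.
The truncation is then removed in a limit. None of these steps is
needed below. The cancellation also shows that neither theorem
bounds the area in terms of the energy alone. Bounds of that kind,
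for the least area enclosing the horizon, are a different matter:
see Allen, Bryden, Kazaras, and Khuri [1] for a universal constant,
and the preprint [15], which announces the sharp one. We make no use
of them.

The ingredients of our proof are known. That the energy should
control the Dirichlet integral of a conformal factor on the Jang
surface is an idea of Schoen and Yau [18], who close up the ends and
appeal to the Riemannian positive energy theorem. We use instead
Witten's identity [20], which is known to tolerate additional
complete ends [3]. Yu [21] has applied it on a Jang surface to
obtain a different Penrose-like inequality, for a connected strictly
stable horizon and under further conditions on the blow-up. The use
of the refined Kato inequality to pass from spinors to a scalar
variational problem goes back to Calderbank, Gauduchon, and Herzlich
[5] and to Davaux [6]. Closely related to our Section 4 is Wang's
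recent positive mass theorem [19] for spin manifolds with a spectral
scalar curvature bound. Our contribution is to notice that these
tools yield exactly the constant $1/4\pi$ which Theorem 1.1
requires.

The proof concerns the functional
\begin{equation*}
Q(v)=\int_{\bM}\left(|\bn v|^{2}+\frac{1}{8}\bR v^{2}\right)
\end{equation*}
and its infimum $I$ among functions equal to $0$ near $\partial M$
and to $1$ near spatial infinity. In Section 2 we recall why
$Q(v)\geq\frac{3}{4}\|\bn v\|^{2}$. In Section 3 we obtain $u$ as
the limit of a minimizing sequence, so that
$\|\bn u\|^{2}\leq\frac{4}{3}I$. In Section 4 we insert the length
of an almost harmonic spinor into $Q$ and find
$\frac{4}{3}I\leq 4\pi\E(g)$.

\begin{center}
\textbf{2.  The Jang Surface}
\end{center}\setcounter{section}{2}\setcounter{equation}{0}

We first specify the surface which appears in the statement of
Theorem 1.1. Let $f$ be a smooth function on the interior of $M$,
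and let $\bM=\{t=f(x)\}$ be its graph in
$(M\times\mathbb{R},g+dt^{2})$. The induced metric is
$\bg=g+df^{2}$, and the second fundamental form is
$h=(1+|\nabla f|^{2})^{-1/2}\nabla^{2}f$. Jang's equation is
$\mathrm{Tr}_{\bg}(h-k)=0$.\medskip

\textbf{Definition 2.1.}  \textit{The graph of a solution $f$ is a
Jang surface blowing up at $\partial M$ if the following hold.}

(i) \textit{At each $\partial_{i}M$ the function $f$ tends to
$+\infty$ or to $-\infty$. The corresponding end of $\bM$ is a
normal graph over a half of the cylinder
$\partial_{i}M\times\mathbb{R}$, given by a function which tends
uniformly to zero, with two derivatives, as $|t|\rightarrow\infty$.}

(ii) \textit{As $|x|\rightarrow\infty$ we have $f\rightarrow 0$ and
$|\partial^{l}f|=O(|x|^{-l})$, $l=1,2$.}\medskip

The solutions used in [12] and [13] have these properties, with
faster decay in (ii). They were constructed by Metzger [14], and for
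boundaries of mixed type by Han and Khuri [9]; the asymptotics come
from [18], where (i) is Corollary 2. (The barriers at infinity in
[18] are built under the customary condition
$\mathrm{Tr}_{g}k=O(|x|^{-3})$, which has no role in our argument.)
What follows applies to any such surface.

By (i), $\bM$ is complete. Along its $i$th cylindrical end the
metric converges in $C^{1}$ to the product metric of
$\partial_{i}M\times\mathbb{R}$, and the Gauss equation shows that
$\bR$ converges uniformly to $2K$, where $K$ is the Gaussian
curvature of $\partial_{i}M$. Under the dominant energy condition
every component of an outermost apparent horizon admits a metric of
positive curvature ([8], [7]), so by Gauss--Bonnet
\begin{equation}\label{top}
\int_{\partial_{i}M}K>0.
\end{equation}
We need this only to see that \eqref{bvp} is solvable, that is, that
$\sigma$ is defined.

By (ii), $\bg-g=O(|x|^{-2})$ and $\partial(\bg-g)=O(|x|^{-3})$, so
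$\E(\bg)=\E(g)$. Moreover $\bR$ is integrable on the asymptotically
flat end. Indeed
$R=\partial_{j}(\partial_{i}g_{ij}-\partial_{j}g_{ii})+O(|x|^{-4})$
and $R\geq-C|x|^{-4}$, so $R$ is integrable because $\E(g)$ is
finite, while $\bR=R+O(|x|^{-4})$ by the Gauss equation.

Jang's equation enters through the pointwise identity of Schoen and
Yau [18],
\begin{equation}\label{SY}
\bR=16\pi(\mu-J(w))+|h-k|_{\bg}^{2}+2|q|_{\bg}^{2}
-2\,\mathrm{div}_{\bg}\,q,
\end{equation}
in which $w=(1+|\nabla f|^{2})^{-1/2}\nabla f$ and
$q=(h-k)(w,\cdot)$. The next lemma is also theirs. For $c=0,1$, let
$\A_{c}$ be the set of Lipschitz functions on $\bM$ which vanish far
out on the cylindrical ends and equal $c$ near spatial
infinity.\medskip

\textbf{Lemma 2.2.}  \textit{Every $v\in\A_{0}\cup\A_{1}$ satisfies}
\begin{equation}\label{coercive}
\int_{\bM}\bR v^{2}\geq-2\|\bn v\|^{2},\qquad\textit{equivalently}
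\qquad Q(v)\geq\frac{3}{4}\|\bn v\|^{2}.
\end{equation}

\textit{Proof.}  As $|w|_{g}<1$, the first two terms on the right of
\eqref{SY} are nonnegative. By (ii) we have $q=O(|x|^{-3})$, so
integration by parts leaves no term at infinity, and
\begin{equation*}
\int_{\bM}\bR v^{2}\geq\int_{\bM}\left(2|q|_{\bg}^{2}v^{2}
+4v\,q(\bn v)\right)=2\|vq+dv\|^{2}-2\|\bn v\|^{2}.
\end{equation*}
Q.E.D.

\begin{center}
\textbf{3.  The Conformal Factor}
\end{center}\setcounter{section}{3}\setcounter{equation}{0}

Set $I=\inf_{\A_{1}}Q$. This number is finite and nonnegative by
Section 2. The following is Dirichlet's principle for the linear
problem \eqref{bvp}. Its uniqueness assertion ensures that our $u$
is the function used in [13].\medskip

\textbf{Theorem 3.1.}  \textit{Problem \eqref{bvp} has exactly one
solution $u$, and}
\begin{equation}\label{dirichlet}
\|\bn u\|^{2}\leq\frac{4}{3}I.
\end{equation}

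\textit{Proof.}  Choose $v_{j}\in\A_{1}$ with
$Q(v_{j})\rightarrow I$. Passing to $|v_{j}|$, we may assume
$v_{j}\geq 0$. By \eqref{coercive} the gradients are bounded in
$L^{2}$. The Sobolev inequality on the asymptotically flat end
$\mathcal{E}$ then bounds $v_{j}-1$ in $L^{6}(\mathcal{E})$, and the
Poincar\'{e} inequality bounds $v_{j}$ in $W^{1,2}_{loc}(\bM)$. A
subsequence thus has a weak limit $u\geq 0$, which satisfies
\eqref{dirichlet} and $u-1\in L^{6}(\mathcal{E})$. For
$\zeta\in C^{\infty}_{c}(\bM)$ and $s\in\mathbb{R}$, the inequality
$Q(v_{j}+s\zeta)\geq I$ becomes in the limit
\begin{equation*}
2s\int_{\bM}\left(\langle\bn u,\bn\zeta\rangle
+\frac{1}{8}\bR u\zeta\right)+s^{2}Q(\zeta)\geq 0.
\end{equation*}
The integral must vanish, so $u$ is a smooth solution of the
equation in \eqref{bvp}. The interior estimate for
$(\overline{\Delta}-\frac{1}{8}\bR)(u-1)=\frac{1}{8}\bR$ on unit
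balls gives
\begin{equation*}
|u(x)-1|\leq C\Big(\|u-1\|_{L^{6}(B_{1}(x))}
+\sup_{B_{1}(x)}|\bR|\Big)\rightarrow 0\quad\text{as }
|x|\rightarrow\infty.
\end{equation*}

Suppose next that $u(x_{j})\geq\delta>0$ for some sequence
$x_{j}\rightarrow\partial_{i}M$. Using (i), identify the slab
$|t-f(x_{j})|<1$ of the $i$th end with
$U=\partial_{i}M\times(-1,1)$, and view $u_{j}=u/u(x_{j})$ as a
function on $U$. Harnack's inequality, applied on a slab of twice
the width, bounds $u_{j}$ between two positive constants independent
of $j$. Also $du_{j}\rightarrow 0$ in $L^{2}(U)$, because
$\|\bn u\|<\infty$ and $u(x_{j})\geq\delta$. Hence a subsequence
converges in $W^{1,2}(U)$ to a positive constant. This constant is a
weak solution of the limiting equation $\Delta v-\frac{1}{4}Kv=0$ on
$U$. Thus $K\equiv 0$, contrary to \eqref{top}, and we conclude that
$u$ solves \eqref{bvp}.

Finally, let $u$ and $u'$ be any two solutions, and let $\lambda>1$.
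The function $z=(u'-\lambda u)_{+}$ vanishes near spatial infinity
and tends to zero along the cylindrical ends. Put
$\chi_{T}=\min\{1,(T+1-|t|)_{+}\}$. For large $T$ the gradient of
$\chi_{T}$ has length at most $1$ and is supported in slabs of
uniformly bounded volume. Testing the equation for $u'-\lambda u$
with $\chi_{T}^{2}z$ and using \eqref{coercive}, we get
\begin{equation*}
\frac{3}{4}\|\bn(\chi_{T}z)\|^{2}\leq Q(\chi_{T}z)
=\int_{\bM}z^{2}|\bn\chi_{T}|^{2}\rightarrow 0
\quad\text{as }T\rightarrow\infty.
\end{equation*}
So $z$ is constant, and therefore zero. Letting
$\lambda\rightarrow 1$ gives $u'\leq u$, and by symmetry $u'=u$.
Q.E.D.

\begin{center}
\textbf{4.  Proof of Theorem 1.2}
\end{center}\setcounter{section}{4}\setcounter{equation}{0}

In view of Theorem 3.1 it remains to prove that
$\frac{4}{3}I\leq 4\pi\E(g)$.

If $\bM$ is orientable then it is spin, being three-dimensional, and
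we work with its spinor bundle. If it is not, we take as the fiber
at $x$ the sum of the spinor spaces at the two points over $x$ in
the orientation cover. Locally, and over the simply connected end
$\mathcal{E}$, this is a sum of two spinor bundles, so every formula
below is unchanged. Let $\D=\sum_{i}e_{i}\cdot\bn_{e_{i}}$ be the
Dirac operator.

Fix a smooth spinor $\psi_{0}$, supported in $\mathcal{E}$, which
for large $|x|$ has unit length and is constant with respect to the
orthonormal frame $e_{i}=(\bg^{-1/2})^{ij}\partial_{j}$. Then
$|\bn\psi_{0}|=O(|x|^{-2})$, so that $\D\psi_{0}\in L^{2}$. On
coordinate spheres Witten's computation ([20]; see also [16], [2])
gives
\begin{equation*}
\mathrm{Re}\langle\psi_{0},\bn_{\nu}\psi_{0}
+\nu\cdot\D\psi_{0}\rangle
=\frac{1}{4}(\partial_{i}\bg_{ij}-\partial_{j}\bg_{ii})\nu^{j}
+O(|x|^{-3}).
\end{equation*}
This is the boundary term obtained by integrating the Lichnerowicz
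formula $\D^{2}=\bn^{*}\bn+\frac{1}{4}\bR$. Consequently, if
$\psi=c\psi_{0}+\phi$ with $c\in\{0,1\}$ and
$\phi\in C_{c}^{\infty}$, then
\begin{equation}\label{witten}
4\pi c\,\E(g)+\|\D\psi\|^{2}
=\int_{\bM}\left(|\bn\psi|^{2}+\frac{1}{4}\bR|\psi|^{2}\right).
\end{equation}
No sign condition is involved in this identity. Note that
$|\psi|\in\A_{c}$. It will be enough to solve the Dirac equation
approximately within this class.\medskip

\textbf{Lemma 4.1.}  \textit{There are spinors
$\psi_{j}\in\psi_{0}+C_{c}^{\infty}$ with
$\|\D\psi_{j}\|\rightarrow 0$.}\medskip

\textit{Proof.}  Since $\D\psi_{0}\in L^{2}$, it suffices to show
that $\D(C_{c}^{\infty})$ is dense in $L^{2}$. For
$\phi\in C_{c}^{\infty}$ we combine \eqref{witten},
\eqref{coercive}, and $|\bn|\phi||\leq|\bn\phi|$ to obtain
\begin{equation*}
\|\D\phi\|^{2}\geq\|\bn\phi\|^{2}
-\frac{1}{2}\big\|\bn|\phi|\big\|^{2}
\geq\frac{1}{2}\|\bn\phi\|^{2}.
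\end{equation*}
Let $\eta\in L^{2}$ be orthogonal to $\D(C_{c}^{\infty})$. By
elliptic regularity $\eta$ is smooth and $\D\eta=0$. As $\bM$ is
complete, there are functions $\rho_{j}\in C_{c}^{\infty}(\bM)$,
equal to $1$ on an exhausting sequence of compact sets, with
$|\bn\rho_{j}|\leq 1/j$. Then
\begin{equation*}
\|\bn(\rho_{j}\eta)\|^{2}\leq 2\|\D(\rho_{j}\eta)\|^{2}
=2\|\bn\rho_{j}\cdot\eta\|^{2}\leq 2j^{-2}\|\eta\|^{2}
\rightarrow 0.
\end{equation*}
Thus $\eta$ is parallel and has constant length. Since $\bM$ has
infinite volume, $\eta=0$. Q.E.D.\medskip

We also need the refined Kato inequality (compare [5]) with an error
term.\medskip

\textbf{Lemma 4.2.}  \textit{For each $\kappa\in(1,\frac{3}{2})$
there is a constant $C_{\kappa}$ such that every smooth spinor
$\psi$ satisfies}
\begin{equation*}
\kappa\big|\bn|\psi|\big|^{2}\leq|\bn\psi|^{2}
+C_{\kappa}|\D\psi|^{2}\qquad\textit{almost everywhere.}
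\end{equation*}

\textit{Proof.}  Write $\kappa=1+(2+\varepsilon)^{-1}$ with
$\varepsilon>0$. The left side vanishes almost everywhere on the
zero set of $\psi$. At any other point choose an orthonormal frame
in which $\bn|\psi|$ is a multiple of $e_{1}$, and put
$a_{i}=|\bn_{e_{i}}\psi|$. Then $|\bn|\psi||\leq a_{1}$, and the
definition of $\D$ gives $a_{1}\leq a_{2}+a_{3}+|\D\psi|$. By
Cauchy--Schwarz,
\begin{equation*}
\frac{a_{1}^{2}}{2+\varepsilon}\leq a_{2}^{2}+a_{3}^{2}
+\varepsilon^{-1}|\D\psi|^{2}.
\end{equation*}
Adding $a_{1}^{2}$ to both sides proves the lemma with
$C_{\kappa}=\varepsilon^{-1}$. Q.E.D.\medskip

Now take $\psi_{j}$ from Lemma 4.1 and set
$v_{j}=|\psi_{j}|\in\A_{1}$. Applying in turn \eqref{witten}, Lemma
4.2, and \eqref{coercive}, we find
\begin{align*}
4\pi\E(g)+(1+C_{\kappa})\|\D\psi_{j}\|^{2}
&\geq\int_{\bM}\left(\kappa|\bn v_{j}|^{2}
+\frac{1}{4}\bR v_{j}^{2}\right)\\
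&=2Q(v_{j})-(2-\kappa)\|\bn v_{j}\|^{2}\\
&\geq\frac{4\kappa-2}{3}\,Q(v_{j})\;\geq\;\frac{4\kappa-2}{3}\,I.
\end{align*}
Let $j\rightarrow\infty$, and afterwards
$\kappa\rightarrow\frac{3}{2}$. Together with \eqref{dirichlet} this
yields
\begin{equation*}
4\pi\E(g)\geq\frac{4}{3}I\geq\|\bn u\|^{2},
\end{equation*}
which proves Theorem 1.2, and with it Theorem 1.1. Q.E.D.

\begin{center}
\textbf{References}
\end{center}

\begin{enumerate}

\item B. Allen, E. Bryden, D. Kazaras, and M. Khuri, \textit{Proof of
the spacetime Penrose inequality with suboptimal constant in the
asymptotically flat and asymptotically hyperboloidal regimes},
preprint, arXiv:2504.10641, 2025.

\item R. Bartnik, \textit{The mass of an asymptotically flat
manifold}, Comm. Pure Appl. Math., \textbf{39} (1986), 661--693.

\item R. Bartnik and P. Chru\'{s}ciel, \textit{Boundary value
problems for Dirac-type equations}, J. Reine Angew. Math.,
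\textbf{579} (2005), 13--73.

\item H. Bray, \textit{Proof of the Riemannian Penrose inequality
using the positive mass theorem}, J. Differential Geom., \textbf{59}
(2001), 177--267.

\item D. Calderbank, P. Gauduchon, and M. Herzlich, \textit{Refined
Kato inequalities and conformal weights in Riemannian geometry}, J.
Funct. Anal., \textbf{173} (2000), 214--255.

\item H. Davaux, \textit{An optimal inequality between scalar
curvature and spectrum of the Laplacian}, Math. Ann., \textbf{327}
(2003), 271--292.

\item G. Galloway, \textit{Rigidity of outermost MOTS: the initial
data version}, Gen. Relativity Gravitation, \textbf{50} (2018),
article 32; arXiv:1712.02247.

\item G. Galloway and R. Schoen, \textit{A generalization of
Hawking's black hole topology theorem to higher dimensions}, Commun.
Math. Phys., \textbf{266} (2006), 571--576.

\item Q. Han and M. Khuri, \textit{Existence and blow-up behavior for
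solutions of the generalized Jang equation}, Comm. Partial
Differential Equations, \textbf{38} (2013), 2199--2237;
arXiv:1206.0079.

\item M. Herzlich, \textit{A Penrose-like inequality for the mass of
Riemannian asymptotically flat manifolds}, Commun. Math. Phys.,
\textbf{188} (1997), 121--133.

\item G. Huisken and T. Ilmanen, \textit{The inverse mean curvature
flow and the Riemannian Penrose inequality}, J. Differential Geom.,
\textbf{59} (2001), 353--437.

\item M. Khuri, \textit{A Penrose-like inequality for general initial
data sets}, Commun. Math. Phys., \textbf{290} (2009), 779--788; with
erratum, arXiv:0910.5039.

\item M. Khuri, \textit{A Penrose-like inequality with charge}, Gen.
Relativity Gravitation, \textbf{45} (2013), 2341--2361;
arXiv:1308.3591.

\item J. Metzger, \textit{Blowup of Jang's equation at outermost
marginally trapped surfaces}, Commun. Math. Phys., \textbf{294}
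(2010), 61--72; arXiv:0711.4753.

\item OpenAI, \textit{The spacetime Penrose inequality and enclosing
area}, preprint, github.com/openai/math, 2026.

\item T. Parker and C. Taubes, \textit{On Witten's proof of the
positive energy theorem}, Commun. Math. Phys., \textbf{84} (1982),
223--238.

\item R. Penrose, \textit{Naked singularities}, Ann. N. Y. Acad.
Sci., \textbf{224} (1973), 125--134.

\item R. Schoen and S.-T. Yau, \textit{Proof of the positive mass
theorem II}, Commun. Math. Phys., \textbf{79} (1981), 231--260.

\item X. Wang, \textit{The positive mass theorem under a spectral
scalar curvature bound on spin manifolds}, preprint,
arXiv:2607.27007, 2026.

\item E. Witten, \textit{A new proof of the positive energy theorem},
Commun. Math. Phys., \textbf{80} (1981), 381--402.

\item W. Yu, \textit{Blowup rate control for solution of Jang's
equation and its application on Penrose inequality}, Ph.D. thesis,
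arXiv:1906.08841, 2019.

\end{enumerate}

\end{document}
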